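\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\E}{\mathbb{E}}

\title{The Price of Late Arrivals in Non-Clairvoyant Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider non-clairvoyant scheduling to minimize total weighted completion time, where the size of a job is revealed only when the job finishes. Motwani, Phillips and Torng showed that no algorithm is better than $2$-competitive. This bound is attained on a single machine when jobs arrive over time, and it was recently shown to be attained on unrelated machines when all jobs arrive together. We settle whether it can be attained when the machines are heterogeneous \emph{and} the jobs arrive over time: it cannot.

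Every deterministic algorithm has competitive ratio greater than $2.025$, already for unit weights on two machines with restricted assignment. The same bound holds for weighted jobs on related machines with two speeds. Every randomized algorithm has ratio greater than $2.0004$, already for unit weights on three machines with restricted assignment. All of our instances use at most two release dates. When jobs may use several machines at once, we also determine exactly where the ratio $2$ survives: a family of speed vectors admits a deterministic $2$-competitive algorithm if and only if any two of its members are proportional or have disjoint supports. The proofs use late arrivals to change which set of jobs is the bottleneck, in a way that makes the algorithm's earlier allocation wrong while costing the offline schedule nothing or almost nothing.
\end{abstract}

\section{Introduction}

A basic goal in online scheduling is to measure how much is lost when the scheduler does not know how long its jobs will take. For the sum of completion times, the classical answer is a factor of $2$. Motwani, Phillips and Torng \cite{MPT} showed that Round Robin is $2$-competitive on a single machine, and that no \emph{non-clairvoyant} algorithm does better, even with randomization. This constant has turned out to be remarkably stable. If all jobs are present at time zero, it remains achievable with weights \cite{KC}, on identical machines \cite{MPT,BBEM}, and, by recent work of J\"ager, Lindermayr and Zondervan \cite{JLZ}, on unrelated machines. If there is only one machine, it remains achievable when weighted jobs arrive over time \cite{JSSW}.

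However, these two extensions rely on different algorithms. On unrelated machines one uses Proportional Fairness, which divides the machines according to the jobs that are currently present. With release dates this rule is not $2$-competitive even on one machine \cite{JLM}, and one instead lets each new job catch up with the older ones. It is natural to ask whether some combination of these ideas is $2$-competitive for the full problem, $R\,|\,r_j,\mathrm{pmtn}\,|\sum w_jC_j$. Constant ratios are known for it \cite{IKM,JLM}, but to our knowledge the best lower bound has remained the single-machine bound of $2$.

In this paper, we show that no such algorithm exists, deterministic or randomized. Neither heterogeneous machines nor release dates raise the optimal competitive ratio on their own, but together they do.

\subsection{Overview of Results and Techniques}

Each job $j$ has a release date $r_j$, a weight $w_j$, a speed $s_{ij}$ on each machine $i$, and a hidden size $p_j$. Preemption and migration are free; see Section~\ref{sec:model} for the full model. The following example contains the mechanism behind all of our lower bounds.

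\begin{example}\label{ex:main}
There are two machines of unit speed. At time $0$ we release a class $A$ of $2n$ jobs that can use only the first machine, and a class $B$ of $5n$ jobs that can use both. Suppose the algorithm serves all $7n$ jobs at the same rate, so that it gives $3/7$ of the first machine to $B$.

At time $1$ we release a class $C$ of $10n$ more jobs that can use only the first machine. This machine is now a bottleneck, and in hindsight $B$ should never have used it. Suppose the algorithm reserves it for $A\cup C$ from now on, and lets $C$ catch up with $A$. At time $T=12+3/7$, the classes $A$, $C$ and $B$ have received $2$, $10$ and $12+6/7$ units of work. If all jobs finish just after $T$, the algorithm pays about $17Tn\approx211.3n$. An offline schedule can run $A$ and then $C$ on the first machine, and $B$ on the second, one job at a time. It pays about $12n\cdot 6+5n\cdot(6+3/7)\approx104.1n$, which is less than half as much.
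\end{example}

Two obstacles separate this example from a lower bound. First, the algorithm could have favored $A$ from the start. We show that it then loses more than a factor of $2$ when $C$ never arrives. Second, release dates usually \emph{help} the competitive ratio, because they also delay the offline schedule. We avoid this by letting the instance run long enough for the old jobs to keep the bottleneck busy until the new ones arrive. The delay is then free, however the algorithm divides its effort between old and new jobs (Lemma~\ref{lem:late}). Our results are as follows.

\begin{enumerate}
\item \textbf{Deterministic Algorithms.} Making Example~\ref{ex:main} robust gives our main bound.

\begin{thm}[Main, Theorems~\ref{thm:two} and~\ref{thm:related}, informal]
With release dates, every deterministic non-clairvoyant algorithm has competitive ratio at least $561/277>2.025$. This holds for unit weights on two machines with restricted assignment, and for weighted jobs on related machines.
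\end{thm}

On related machines every job may use every machine. We recover the structure of the example by replacing the second machine with a large number of very slow ones, which only a large number of light jobs can exploit.

\item \textbf{Where the Ratio 2 Survives.} The example is not an isolated one. Any two speed vectors that share a machine without being proportional already rule out the ratio $2$.

\begin{thm}[Theorem~\ref{thm:dichotomy}, informal]
Suppose that jobs may use several machines at once, and that their speed vectors come from a fixed family. A deterministic $2$-competitive algorithm exists if and only if the system splits into independent parts, each equivalent to a single machine.
\end{thm}

\item \textbf{Randomized Algorithms.} The adversaries above choose the sizes according to the algorithm's behavior, which is not possible against a randomized algorithm. We instead use exponential sizes and choose the bottleneck at random. A release at time $r$ is then no longer free for the offline schedule. However, it costs only $O(r^{3/2})$ per job, while the algorithm's mistake costs $\Omega(r)$.

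\begin{thm}[Theorem~\ref{thm:random}, informal]
With release dates, every randomized non-clairvoyant algorithm has competitive ratio greater than $2.0004$, even for unit weights on three machines with restricted assignment.
\end{thm}
\end{enumerate}

Section~\ref{sec:prelim} defines the model. Section~\ref{sec:plans} reduces deterministic lower bounds to the construction of simple fluid schedules. We prove the explicit deterministic bounds in Section~\ref{sec:det}, the characterization in Section~\ref{sec:dichotomy}, and the randomized bound in Section~\ref{sec:random}.

\subsection{Related Work}

Im, Kulkarni and Munagala \cite{IKM} introduced \emph{polytope scheduling}, which contains unrelated machines as a special case, and showed that Proportional Fairness is constant-competitive for it, with release dates. J\"ager, Lindermayr and Megow \cite{JLM} improved the ratio to $27$ in general, and to $4$ for a class that includes related machines and restricted assignment. The work closest to ours is \cite{JLZ}. Besides the upper bound mentioned above, it proves a randomized lower bound of $2+10^{-5}$ for general polytope scheduling. That bound is for graph scheduling with a common release date, and it has no analogue on unrelated machines, where the ratio with a common release date is $2$.

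We use two devices from \cite{MPT}: ending all jobs just after a chosen time, and drawing sizes from an exponential distribution. Penalizing an early assignment by later congesting some of the machines is the standard adversary in online matching and load balancing \cite{KVV,ANR}. The additional difficulty here is to do this without giving up any of the factor $2$ that comes from non-clairvoyance. Our fluid objective is the weighted mean busy time (see \cite{GQSSW}), and we round it with a vertex argument in the style of Lenstra, Shmoys and Tardos \cite{LST}.

\section{Preliminaries}\label{sec:prelim}

\textbf{Notation.} We write $z^+=\max\{z,0\}$. The \emph{support} of a vector is its set of nonzero coordinates. In the proofs, asymptotic notation refers to an integer $n\to\infty$ that controls the number of jobs.

\subsection{Scheduling Model}\label{sec:model}

There is a finite set $M$ of machines. A job $j$ has a release date $r_j\ge0$, a weight $w_j>0$, a size $p_j>0$, and a nonzero speed vector $(s_{ij})_{i\in M}\in\mathbb{R}^M_{\ge0}$, which we call its \textbf{type}. In \emph{restricted assignment} all speeds are $0$ or $1$. On \emph{related machines} all jobs have the same type.

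A schedule specifies the fraction $z_{ij}(t)\ge0$ of machine $i$ that is devoted to job $j$ at time $t$. We require $\sum_jz_{ij}(t)\le1$, and only released, unfinished jobs may be served. The \textbf{work} received by $j$ by time $t$ is
\[
x_j(t)=\int_0^t\sum_{i\in M}s_{ij}z_{ij}(\tau)\,d\tau,
\]
and $C_j$ is the first time at which $x_j(t)=p_j$. The cost of the schedule is $\sum_jw_jC_j$.

In the \textbf{standard model} we also require $\sum_iz_{ij}(t)\le1$, so that a job uses at most one machine at a time. In the \textbf{divisible model} we do not. The offline schedules in our lower bounds run each job on one machine without preemption, so they are feasible in both models.

\begin{defn}
A \textbf{non-clairvoyant} algorithm learns of job $j$, with its weight and type, at time $r_j$, and learns $p_j$ only at time $C_j$. It is \textbf{$c$-competitive} if $\E[\ALG]\le c\cdot\OPT$ on every instance. Here $\ALG$ is its cost, $\OPT$ is the optimal cost, and the expectation is over the algorithm's random choices.
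\end{defn}

Scaling all weights by a common factor does not change the ratio of the two costs, so we treat any instance with equal weights as having unit weights. We use two known results, and only for the first part of Theorem~\ref{thm:dichotomy}.

\begin{thm}[\cite{MPT}]\label{thm:mpt}
On a single machine, no non-clairvoyant algorithm is $c$-competitive for any $c<2$, even with unit weights and all release dates zero.
\end{thm}

\begin{thm}[\cite{JSSW}]\label{thm:jssw}
On a single machine with arbitrary weights and release dates, the deterministic non-clairvoyant algorithm Weighted Shortest Elapsed Time First is $2$-competitive.
\end{thm}

\section{Plans and Stopping Times}\label{sec:plans}

Our deterministic instances consist of a few large classes of jobs. The individual sizes will depend on the algorithm, and we will have no control over them. In this section, we show that it is enough to keep track of the total size of each class.

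\subsection{Plans}

A \textbf{class} $k$ with \emph{nominal weight} $W_k>0$ and \emph{job weight} $w_k>0$ consists of $n_k=\lceil W_k/w_k\rceil$ jobs of weight $w_k$. These jobs have a common release date $r_k$ and a common type $(s_{ik})_{i\in M}$.

\begin{defn}
A \textbf{block} for class $k$ consists of a machine $i$ with $s_{ik}>0$ and an interval $[t,t']$ with $r_k\le t<t'$. Its \emph{capacity} is $s_{ik}(t'-t)$. A \textbf{plan} for volumes $V_k>0$ is a finite set of blocks such that blocks on the same machine have disjoint interiors, and the capacities of the blocks for class $k$ sum to $V_k$.

Let $m_k$ be the average of the midpoints of the blocks for class $k$, weighted by capacity. The \textbf{value} of the plan is
\[
\val=\sum_kW_km_k.
\]
Its \textbf{horizon} $H$ is the latest endpoint of a block plus $\sum_kV_k/\max_is_{ik}$. Its \textbf{error} is $\mathcal{E}=4H\sum_kb_kw_k$, where $b_k$ is the number of blocks for class $k$.
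\end{defn}

\begin{lem}[Rounding]\label{lem:round}
If the jobs of each class $k$ have total size at most $V_k$, then $\OPT\le\val+\mathcal{E}$ for every plan with volumes $V_k$.
\end{lem}

\begin{proof}
Fix a class $k$, and let $\kappa_1,\ldots,\kappa_{b_k}$ be the capacities of its blocks. Consider the fractional assignments $y_{jq}\ge0$ of its jobs to its blocks that satisfy
\[
\sum_qy_{jq}=1\ \text{ for all }j,\qquad
\sum_jy_{jq}\le\frac{n_k\kappa_q}{V_k}\ \text{ and }\ \sum_jp_jy_{jq}\le\kappa_q\ \text{ for all }q.
\]
This polytope contains the point $y_{jq}=\kappa_q/V_k$, so it has a vertex. A vertex has at most $n_k+2b_k$ positive coordinates, and every job accounts for at least one. Hence at most $2b_k$ jobs are split between blocks. Set these jobs aside.

Suppose that $\nu\ge1$ jobs are wholly assigned to block $q$, with interval $[t,t']$. Run them from time $t$ in nondecreasing order of size. They fit in the block, and the $d$ smallest make up at most a $d/\nu$ fraction of their total size. So the $d$th job finishes by $t+d(t'-t)/\nu$, and their completion times sum to at most
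\[
\nu\,\frac{t+t'}{2}+\frac{t'-t}{2}\le\frac{n_k\kappa_q}{V_k}\cdot\frac{t+t'}{2}+\frac H2.
\]
After the last block of the plan, run the jobs set aside from all classes one after another, each on its fastest machine. They all finish by time $H$. Class $k$ therefore costs at most $w_kn_km_k+\frac52b_kw_kH$. Since $w_kn_k\le W_k+w_k$ and $m_k\le H$, this is at most $W_km_k+4b_kw_kH$.
\end{proof}

\subsection{Stopping an Algorithm}

Fix a deterministic algorithm and a list of classes. The \textbf{blind run} is the schedule that the algorithm follows as long as no job completes. It does not depend on the sizes, and its behavior before time $t$ does not depend on the classes released at time $t$ or later.

\begin{proposition}[Stopping]\label{prop:stop}
Let $T>0$, and suppose that each class $k$ receives at most $V_k>0$ units of work by time $T$ in the blind run of a deterministic $c$-competitive algorithm. Then every plan with volumes $V_k$ satisfies
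\[
c\ge\frac{T\sum_kW_k}{\val+\mathcal{E}}.
\]
\end{proposition}

\begin{proof}
Fix $\varepsilon>0$. Give each job $j$ of class $k$ the size $p_j=x_j(T)+\varepsilon V_k/n_k$, where $x_j(T)$ is its work in the blind run. The algorithm follows the blind run until the first completion, which occurs after time $T$. Thus $\ALG\ge T\sum_kW_k$.

Class $k$ has total size at most $(1+\varepsilon)V_k$. Multiplying all endpoints of the plan by $1+\varepsilon$ respects the release dates, and gives a plan for these larger volumes. Lemma~\ref{lem:round} yields $\OPT\le(1+\varepsilon)(\val+\mathcal{E})$. Now let $\varepsilon\to0$.
\end{proof}

\subsection{Late Arrivals on One Machine}

Without release dates, two classes of total weight $W$ and total volume $\ell$ always have a plan of value at most $W\ell/2$ on a machine of unit speed. The last part of the next lemma shows that this bound is unaffected by a late release, provided that $\ell$ is large.

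\begin{lem}[Late Arrivals]\label{lem:late}
Let classes $A$ and $C$ be released at times $0$ and $1$ on a machine of unit speed. Let their volumes be $u,v>0$, and write $\ell=u+v$ and $W=W_A+W_C$. The following plans exist, each having at most three blocks and ending by time $\ell+1$.
\begin{enumerate}
\item[(a)] If $u\le1$, a plan of value $W_Au/2+W_C(1+v/2)$.
\item[(b)] If $u>1$, a plan of value $\dfrac{W\ell}{2}+\dfrac{(u-2)(W_Av-W_Cu)}{2u}$.
\item[(c)] If $\ell\ge2W/W_A$, a plan of value at most $W\ell/2$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), give $[0,u]$ to $A$ and $[1,1+v]$ to $C$. For (b), give $[0,1]$ and $[1+v,\ell]$ to $A$, and $[1,1+v]$ to $C$. The stated value follows from
\[
m_A=\frac u2+\frac{v(u-1)}{u}=\frac\ell2+\frac{v(u-2)}{2u},\qquad
m_C=1+\frac v2=\frac\ell2-\frac{u-2}{2}.
\]

For (c), suppose first that $u\le1$. Then $v\ge2W/W_A-1\ge2W_C/W_A$, so $W_C\le W_Av/2$. The plan in (a) has value at most $W_A\ell/2+W_Cv/2\le W\ell/2$.

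Next, suppose that $u>1$ and $W_Av\ge W_Cu$. Give $[0,u]$ to $A$ and $[u,\ell]$ to $C$. This plan has value $W\ell/2-(W_Av-W_Cu)/2\le W\ell/2$.

Finally, suppose that $u>1$ and $W_Av<W_Cu$. Then $Wu>W_A\ell\ge2W$, so $u>2$. The second term in (b) is therefore negative.
\end{proof}

\section{Deterministic Lower Bounds}\label{sec:det}

We now turn Example~\ref{ex:main} into a proof. The adversary examines how much work $A$ has received by time $1$. If it is much more than the fair share of $4/7$, then all jobs end immediately. Otherwise, the class $C$ is released.

\subsection{Two Machines}

\begin{thm}[Main]\label{thm:two}
Consider restricted assignment on two machines, with unit weights and release dates in $\{0,1\}$. In both the standard and the divisible model, every deterministic $c$-competitive non-clairvoyant algorithm has $c\ge561/277>2.025$.
\end{thm}

\begin{proof}
We use the following classes, each with job weight $1/n$.
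\begin{center}
\begin{tabular}{c c c c}
\hline
Class & Type & Release date & Nominal weight\\
\hline
$A$ & $(1,0)$ & $0$ & $2$\\
$B$ & $(1,1)$ & $0$ & $5$\\
$C$ & $(1,0)$ & $1$ & $10$\\
\hline
\end{tabular}
\end{center}
All plans below have at most four blocks and horizon at most $100$, so their error is $O(1/n)$. Let $x$ be the work received by $A$ by time $1$ in the blind run. It is the same whether or not $C$ is released.

\medskip\noindent\textbf{Case 1: $x\ge5/8$.} We do not release $C$, and we stop at $T=1$. By this time $B$ has received at most $y=2-x$ units of work, where $0<y\le11/8$. Consider the plan that gives to $B$ the interval $[0,3y/10]$ on the first machine and $[0,7y/10]$ on the second, and gives to $A$ the interval $[3y/10,\,3y/10+x]$ on the first machine. Its value is
\[
2\left(\frac{3y}{10}+\frac x2\right)+5\left(\frac3{10}\cdot\frac{3y}{20}+\frac7{10}\cdot\frac{7y}{20}\right)
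=x+\frac{41y}{20}=2+\frac{21y}{20}\le\frac{551}{160}.
\]
The total nominal weight is $7$, so Proposition~\ref{prop:stop} gives $c\ge1120/551-O(1/n)$. Note that $1120/551>2.03$.

\medskip\noindent\textbf{Case 2: $x<5/8$.} We release $C$, and we stop at $T=99/8$. Let $u'$ and $v'$ be the work received by $A$ and $C$ by time $T$. These classes can use only the first machine, so
\begin{equation}\label{eq:twelve}
u'+v'<\frac58+(T-1)=12.
\end{equation}
Class $B$ has received at most $y=2T-u'-v'>0$. To make all volumes positive, choose $0<\eta\le1/n$ so small that $u=u'+\eta$ and $v=v'+\eta$ satisfy $\ell=u+v\le12$.

Give the interval $[0,y]$ on the second machine to $B$. This contributes
\[
\frac{5y}{2}=5T-\frac{5\ell}{2}+5\eta
\]
to the value. On the first machine, use the plan from part (a) or (b) of Lemma~\ref{lem:late}, and call its value $F$. If $u\le1$, then
\[
F-\frac{5\ell}{2}=u+10+5v-\frac{5\ell}{2}\le10+\frac{5\ell}{2}\le40.
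\]
If $u>1$, then $F=6\ell+(u-2)(\ell/u-6)$, and so
\[
F-\frac{5\ell}{2}=12+\ell\left(\frac92-\frac2u\right)-6u\le66-\left(\frac{24}{u}+6u\right)\le42.
\]
The first inequality uses $\ell\le12$ and $9/2-2/u>0$, and the second is the AM--GM inequality. In either case, the whole plan has value at most $42+5T+5\eta$. The total nominal weight is $17$, so Proposition~\ref{prop:stop} gives
\begin{equation}\label{eq:ratio}
c\ge\frac{17T}{42+5T}-O(1/n).
\end{equation}
At $T=99/8$, this fraction equals $561/277<2.03$.

\medskip
One of the two cases holds for every $n$, and letting $n\to\infty$ proves the theorem.
\end{proof}

\subsection{Related Machines}

In the standard model, a small set of jobs cannot make use of a large set of slow machines. This lets us impose the same restrictions using weights.

\begin{thm}\label{thm:related}
Consider related machines in the standard model, with two machine speeds, two job weights, and release dates in $\{0,1\}$. Every deterministic non-clairvoyant algorithm that is $c$-competitive on all such instances has $c\ge561/277$.
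\end{thm}

\begin{proof}
Let $n\ge3$. Take one fast machine of speed $1$, and $n^2$ slow machines of speed $n^{-2}$. The classes $A$, $B$ and $C$ have the same release dates and nominal weights as before. The job weight is $1/n$ in $A$ and $C$, and $1/n^3$ in $B$.

The total speed is again $2$. There are $12n$ jobs in $A\cup C$, and each receives work at rate at most $n^{-2}$ from the slow machines. Hence $A\cup C$ receives work at rate at most $1+12/n$. Similarly, the work $x$ received by $A$ by time $1$ is at most $1+2/n<2$.

We use the plans from the proof of Theorem~\ref{thm:two}, with the fast machine in place of the first machine. Each of these plans has one block on the second machine, and it belongs to $B$. Replace it with the same interval on every slow machine. This preserves the volumes, the value and the horizon. Class $B$ now has at most $n^2+1$ blocks, but its job weight is $n^{-3}$, so the error is still $O(1/n)$.

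Case 1 is unchanged. In Case 2, we stop at
\[
T=1+\frac{91/8}{1+12/n}.
\]
Then $u'+v'<5/8+(T-1)(1+12/n)=12$, which replaces \eqref{eq:twelve}. The derivation of \eqref{eq:ratio} is otherwise the same, and $T\to99/8$ as $n\to\infty$.
\end{proof}

\section{Where the Ratio 2 Survives}\label{sec:dichotomy}

We now fix the machines and a nonempty family $\mathcal{T}$ of types, and consider only instances whose jobs have types in $\mathcal{T}$.

\begin{defn}
The family $\mathcal{T}$ is \textbf{decomposable} if any two of its members are proportional or have disjoint supports.
\end{defn}

\begin{thm}[Characterization]\label{thm:dichotomy}
\leavevmode
\begin{enumerate}
\item[(a)] If $\mathcal{T}$ is decomposable, then in the divisible model the optimal deterministic non-clairvoyant competitive ratio is exactly $2$, with arbitrary weights and release dates.
\item[(b)] If $\mathcal{T}$ is not decomposable, then there is an $\varepsilon>0$ such that no deterministic non-clairvoyant algorithm is $(2+\varepsilon)$-competitive in either model, even with unit weights and release dates in $\{0,1\}$.
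\end{enumerate}
\end{thm}

The first part is a direct consequence of the single-machine results. For the second, we sort the machines according to which of two types they favor. We choose the initial weights so that both types must share the machines that favor neither, and then use late arrivals to make one type the bottleneck.

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}(a)]
Group the types by proportionality. Different groups use disjoint machines, so they can be scheduled separately. Within a group, write the type of job $j$ as $\sigma_js$, where $\sigma_j>0$ and $\sum_is_i=1$.

Given a schedule, put $\zeta_j(t)=\sum_is_iz_{ij}(t)$. Then $\sum_j\zeta_j(t)\le1$, and job $j$ receives work at rate $\sigma_j\zeta_j(t)$. Conversely, any such $\zeta$ is realized by setting $z_{ij}=\zeta_j$ on the support of $s$. The group is therefore equivalent to a single machine with sizes $p_j/\sigma_j$, and Theorems~\ref{thm:mpt} and~\ref{thm:jssw} apply.
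\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}(b)]
Choose types $a,b\in\mathcal{T}$ that share a machine and are not proportional. Multiplying a type by a positive constant only rescales the sizes of its jobs, so we may assume that $a_i=b_i>0$ for some $i$. Define
\[
M_-=\{i:b_i<a_i\},\qquad M_0=\{i:b_i=a_i>0\},\qquad M_+=\{i:b_i>a_i\}.
\]
As $a\ne b$, we may assume that $M_+\ne\emptyset$, exchanging the two types if necessary. Put
\[
\mu=\sum_{i\in M_0}a_i,\qquad\alpha=\sum_{i\in M_-\cup M_0}a_i,\qquad\beta=\sum_{i\in M_+}b_i.
\]
These numbers are positive. Choose $\lambda\in(0,1)$ such that $\lambda b_i\ge a_i$ for all $i\in M_+$, and write $S=\alpha+\beta$ and $R=\alpha+\lambda\beta$. Note that $S=\sum_i\max\{a_i,b_i\}$ and $R=\sum_i\max\{a_i,\lambda b_i\}$. So at any time, the total rates $\rho_a$ and $\rho_b$ at which the two types receive work satisfy
\begin{equation}\label{eq:facets}
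\rho_a+\rho_b\le S,\qquad\rho_a+\lambda\rho_b\le R.
\end{equation}

Classes $A$ and $B$ have types $a$ and $b$ and are released at time $0$. Class $C$ has type $a$ and may be released at time $1$. All job weights are $1/n$, and the nominal weights are
\[
W_A=\alpha-\frac\mu2,\qquad W_B=\beta+\frac\mu2,\qquad W_C=K\alpha-W_A,\qquad\text{where }K=\frac{W_B}{\lambda\beta}.
\]
These are positive, because $\alpha\ge\mu$ and $K>1$. They satisfy $W_A+W_B=S$ and $W_A+W_B+W_C=KR$. In the plans below, the number of blocks and the horizon are bounded independently of $n$, so the error is $O(1/n)$.

Fix a deterministic $c$-competitive algorithm, and let $x$ be the work received by $A$ by time $1$ in its blind run. Observe that $x\le\sum_ia_i<S$.

\medskip\noindent\textbf{Case 1: $x>\alpha-\mu/4$.} We do not release $C$, and we stop at time $1$. By \eqref{eq:facets}, class $B$ has received at most $S-x$. Put
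\[
g=\frac{x}{W_A},\qquad h=\frac{S-x}{W_B}.
\]
Since $W_A+\mu/4<x<S$, we have $0<h<1$ and $1+\mu/(4S)<g<S/W_A$.

Give to $B$ the interval $[0,h]$ on each machine of $M_+$, and $[0,h/2]$ on each machine of $M_0$. Give to $A$ the interval $[0,g]$ on each machine of $M_-$, and $[h/2,(h+g)/2]$ on each machine of $M_0$. The volumes are $gW_A=x$ and $hW_B=S-x$, as required. Moreover,
\begin{align*}
W_Am_A&=(\alpha-\mu)\frac g2+\frac\mu2\left(\frac h2+\frac g4\right)=\frac{gW_A}{2}-\frac{\mu g}{8}+\frac{\mu h}{4},\\
W_Bm_B&=\beta\,\frac h2+\frac\mu2\cdot\frac h4=\frac{hW_B}{2}-\frac{\mu h}{8}.
\end{align*}
The value of the plan is thus
\[
\frac S2-\frac{\mu(g-h)}{8}\le\frac S2-\frac{\mu^2}{32S},
\]
and Proposition~\ref{prop:stop} gives
\begin{equation}\label{eq:first}
c\ge\frac{2}{1-\mu^2/(16S^2)}-O(1/n).
\end{equation}

\medskip\noindent\textbf{Case 2: $x\le\alpha-\mu/4$.} We release $C$. Define
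\[
\delta=\frac{(1-\lambda)\mu}{4},\qquad L=\frac{2K\alpha}{W_A},\qquad T=\frac{\alpha L+\delta}{(1-\lambda)\alpha},
\]
and stop at time $T>1$. Let $u'$, $v'$ and $y'$ be the work received by $A$, $C$ and $B$ by this time.

At time $1$, the work on $A$ plus $\lambda$ times the work on $B$ is at most $x+\lambda(S-x)\le R-\delta$. By the second inequality in \eqref{eq:facets}, this deficit is never recovered:
\[
u'+v'+\lambda y'\le TR-\delta.
\]
Also, $y'\le TS$, so the choice of $T$ gives
\[
\alpha L+\lambda y'\le\alpha L+TR-(1-\lambda)\alpha T=TR-\delta.
\]
Choose volumes $u>u'$ and $v>v'$ with $u+v=\max\{u'+v',\alpha L\}+\delta/4$, and let $y=y'+\delta/4$. The last two displays imply
\begin{equation}\label{eq:deficit}
u+v+\lambda y\le TR-\delta/2.
\end{equation}

Since $(u+v)/\alpha\ge L=2(W_A+W_C)/W_A$, Lemma~\ref{lem:late}(c) applies to the volumes $u/\alpha$ and $v/\alpha$. Copy the resulting plan onto every machine of $M_-\cup M_0$. These machines have total speed $\alpha$ for type $a$, so we obtain volumes $u$ and $v$, with value at most
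\[
\frac{W_A+W_C}{2}\cdot\frac{u+v}{\alpha}=\frac{K(u+v)}{2}.
\]
Give to $B$ the interval $[0,y/\beta]$ on each machine of $M_+$. This contributes $W_By/(2\beta)=K\lambda y/2$. By \eqref{eq:deficit}, the whole plan has value at most $K(TR-\delta/2)/2$. The total nominal weight is $KR$, so Proposition~\ref{prop:stop} gives
\begin{equation}\label{eq:second}
c\ge\frac{2}{1-\delta/(2TR)}-O(1/n).
\end{equation}

\medskip
The fractions in \eqref{eq:first} and \eqref{eq:second} exceed $2$ and depend only on $a$, $b$ and $\lambda$. Letting $n\to\infty$ shows that $c$ is at least the smaller of them.
\end{proof}

\section{Randomized Lower Bound}\label{sec:random}

Finally, we show that randomization does not restore the ratio $2$.

\begin{thm}\label{thm:random}
Consider restricted assignment on three machines, with unit weights and two release dates. In both the standard and the divisible model, every randomized $c$-competitive non-clairvoyant algorithm has
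\[
c\ge2+\frac{6}{12317}>2.0004.
\]
\end{thm}

We use the following random instance, where $n$ is even and $r=1/162$. There are three machines, numbered $0$, $1$ and $2$. For $d\in\{1,2\}$, a job of \emph{side} $d$ has unit speed on machines $0$ and $d$, and cannot use the remaining machine. At time $0$, we release $n$ jobs of each side. At time $r$, we release $5n$ more jobs, all of the same uniformly random side $D$. The sizes are exponential with mean $1/n$, independent of each other and of $D$.

We bound the two costs separately. The algorithm does not know $D$ before time $r$, so in expectation it gives at most half of the shared machine to the side that will need it.

\begin{lem}[Online Cost]\label{lem:online}
Every deterministic non-clairvoyant algorithm has $\E[\ALG]\ge(19/2+r)n$ on this instance, even in the divisible model.
\end{lem}

\begin{proof}
Fix a job $j$ and a time $t$, and condition on $D$ and on the sizes of all other jobs. Let $\xi$ be the work that $j$ would receive by time $t$ if it never finished. Until $j$ finishes, the schedule does not depend on $p_j$. So $x_j(t)=\min\{p_j,\xi\}$, and $C_j\le t$ if and only if $p_j\le\xi$. As $\Pr(p_j\le\xi)=1-e^{-n\xi}=n\,\E[\min\{p_j,\xi\}]$, averaging over the other sizes gives
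\begin{equation}\label{eq:memoryless}
\Pr(C_j\le t\mid D)=n\,\E[x_j(t)\mid D].
\end{equation}

Let $U(t)$ be the number of jobs with $C_j>t$, so that $\ALG=\int_0^\infty U(t)\,dt$. There are $7n$ jobs, and the total work by time $t$ is at most $3t$. Summing \eqref{eq:memoryless} over all jobs gives
\[
\E[U(t)]\ge(7-3t)n.
\]

The schedule before time $r$ is independent of $D$. Hence the expected work done by machine $0$ for side $D$ before time $r$ is at most $r/2$. For $t\ge r$, the expected work received by side $D$ is therefore at most $t+(t-r)+r/2$. Summing \eqref{eq:memoryless} over the $6n$ jobs of side $D$ gives
\[
\E[U(t)]\ge(6+r/2-2t)n\qquad\text{for }t\ge r.
\]

Use the first bound on $[0,1-r/2]$ and the second on $[1-r/2,\,3+r/4]$. Writing $7-3t=(6+r/2-2t)+(1-r/2-t)$, we obtain
\[
\frac{\E[\ALG]}{n}\ge\frac{(6+r/2)^2}{4}+\frac{(1-r/2)^2}{2}\ge\frac{19}{2}+r.\qedhere
\]
\end{proof}

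The offline schedule gives the shared machine to side $D$ from the start. It fills the time before $r$ with the smallest old jobs, most of which it would have run early in any case.

\begin{lem}[Offline Cost]\label{lem:offline}
On this instance, $\E[\OPT]\le\left(\frac{19}{4}+\frac{5}{2592}\right)n+O(\sqrt n)$.
\end{lem}

\begin{proof}
If jobs run one after another from time $0$ without idling, their completion times sum to their total size plus, for each pair, the size of the earlier job. The minimum of two of our sizes has mean $1/(2n)$. So $N$ jobs in nondecreasing order of size have expected cost
\begin{equation}\label{eq:spt}
\frac Nn+\binom N2\frac1{2n}=\frac{N(N+3)}{4n}.
\end{equation}
Run the $n$ jobs of side $3-D$ on machine $3-D$ in this order, at expected cost $(n+3)/4$.

Divide the jobs of side $D$ between machines $0$ and $D$ without regard to their sizes, so that each machine receives $n/2$ old jobs and $5n/2$ new ones. Let $\theta=1/6$, and call an old job \emph{small} if its size is at most $\theta/n$. Each of the two machines first runs its small jobs in nondecreasing order of size. It then waits until time $r$ if necessary, and runs its remaining jobs in nondecreasing order of size.

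We compare the cost on one such machine with \eqref{eq:spt} for $N=3n$, which equals $9(n+1)/4$. There are two additional costs.
\begin{enumerate}
\item \textbf{Pairs in the wrong order.} A larger job precedes a smaller one only if the first is a small old job $j$ and the second is a new job $k$. Such a pair adds $(p_j-p_k)^+$ to the cost. For a fixed old job and a fixed new job, the expected addition is
\[
\frac1n\int_0^\theta\!\!\int_0^s(s-s')e^{-s-s'}\,ds'\,ds\le\frac{\theta^3}{6n}.
\]
There are $5n^2/4$ such pairs, so together they add at most $5\theta^3n/24=5n/5184$.

\item \textbf{Waiting.} Let $Y$ be the total size of the small jobs on the machine. Using $e^{-s}\ge1-s$,
\[
\E[Y]=\frac12\int_0^\theta se^{-s}\,ds\ge\frac{\theta^2}{4}-\frac{\theta^3}{6}=\frac1{162}=r.
\]
Also, $\operatorname{Var}(Y)\le(n/2)(\theta/n)^2\le1/n$. The expected waiting time is therefore $\E[(r-Y)^+]\le\E|Y-\E Y|\le n^{-1/2}$. It delays at most $3n$ jobs, and adds at most $3\sqrt n$.
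\end{enumerate}
Summing over the three machines proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
We apply Yao's principle \cite{Yao}. Lemma~\ref{lem:online} holds for each outcome of the algorithm's random choices, and hence on average over them. Averaging the competitive guarantee over the random instance and using Lemma~\ref{lem:offline}, we get
\[
\left(\frac{19}{2}+\frac1{162}\right)n\le c\left(\left(\frac{19}{4}+\frac5{2592}\right)n+O(\sqrt n)\right).
\]
Letting $n\to\infty$ gives $c\ge24640/12317=2+6/12317$.
\end{proof}

\section{Discussion}

We have shown that the ratio $2$ is not achievable for non-clairvoyant scheduling on unrelated machines with release dates. On one machine, work given to the wrong job can be made up later, since all jobs draw on the same capacity. On heterogeneous machines, later arrivals change the relative value of the machines, and capacity spent at the old values cannot be recovered. Theorem~\ref{thm:dichotomy} shows that, for divisible jobs and deterministic algorithms, this loss occurs in every system that is not a disjoint union of single machines.

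We have not determined the optimal ratio, and we have not optimized our constants. The upper bounds that we know of are considerably larger, and closing the gap will likely require an algorithm that combines catching up with Proportional Fairness. Our constructions also say nothing about identical machines or about unweighted jobs on related machines. Finally, the randomized bound relies on two symmetric candidates for the bottleneck. It would be interesting to know whether randomization can restore the ratio $2$ on related machines, or on the two machines of Example~\ref{ex:main}.

\end{document}
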